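# An optimal bound on environmental gravitational decoherence and its extension to tensor noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how fast a thermal bath of gravitons can destroy the coherence of quantum matter. We consider any number of non-interacting relativistic scalar particles, in any state, moving in an arbitrary static repulsive potential. To first order in Newton's constant, we bound the loss of fidelity in terms of the duration, the temperature $\Theta$ and the energy $K$ above the rest mass. For long times and $K\gg k_B\Theta$, the rate is at most $\frac{64}{15}Gk_B\Theta K^2/\hbar^2c^5$, and the constant is optimal. The proof uses no prescribed trajectories, no multipole expansion and no Markov approximation. We also bound the vacuum contribution and determine which isotropic transverse-traceless noises obey a bound of this kind.

## 1. Introduction

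Interference experiments with increasingly massive objects raise the question of how much decoherence gravity itself causes. One possible source is the emission and absorption of gravitons, which follows from ordinary quantum mechanics. Another is an intrinsic mechanism of the type proposed by Diósi and Penrose [2, 3]. To tell them apart, it is useful to know the largest effect that the first can have.

Suzuki and Queisser [1] studied a particle of mass $m$ and speed $v\ll1$ on two prescribed paths. For an experiment of duration $T$ at inverse temperature $\beta$, they found a decoherence exponent proportional to $Gm^2v^4T/\beta$. Master equations for matter in a graviton bath were derived in [4–7]. They give rates quadratic in the energy for particular states, and a collective enhancement for trapped particles. Later work treated the coupling in the long-wavelength approximation [8–10], or related decoherence to the quantum limit of a laser interferometer [11]. Matsui [12] recently gave the exact coherence for an arbitrary graviton state, with each branch described by a prescribed classical stress tensor.

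These works compute the effect for a given motion, state or device. To our knowledge, they leave open whether another arrangement of mirrors, gratings or resonant traps, or an entangled state, could decohere much faster at the same energy. In section 2 we show that it cannot, within the idealization of the apparatus used in [1]. For every potential and every state whose energy above the rest mass is at most $K$, the thermal loss of fidelity at order $G$ obeys

$$
\mathcal D_{\rm th}\le\frac{64}{15}\,\frac{GT}{\beta}\,K\Big(K+\frac1\beta+\frac1\tau\Big).\tag{1}
$$

Here $\tau$ is a switching time defined below, and $\hbar=c=k_B=1$. The constant $64/15$ cannot be lowered. In section 3 we extend the bound to tensor noise.

## 2. Environmental decoherence of quantum matter

An interferometer can be much larger than the thermal wavelength, so all multipoles must be kept. A plane gravitational wave is constant on null planes, and the energy that crosses such a plane is limited by the total energy. Estimates on null planes are a known tool for wave equations, see for example [13]. We use one to obtain a sum rule for the emission and absorption of gravitons.

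### 2.1. Decoherence functional

We describe the particles by a complex scalar field of mass $m>0$. In the transverse-traceless (TT) gauge, its Lagrangian to first order in the metric perturbation is

$$
\mathcal L=|\partial_t\varphi|^2-(\delta_{ij}-h_{ij})\,\partial_i\varphi^*\partial_j\varphi-\big(m^2+V(\mathbf x)\big)|\varphi|^2 .\tag{2}
$$

The function $V\ge0$ is smooth and bounded, and otherwise arbitrary. It represents the apparatus as the contact potential of very heavy, freely floating scatterers. These remain at fixed TT coordinates and take up the recoil, but add no TT stress. They play the role of the momentum densities added in [1].

The one-particle energy is $H=(-\Delta+m^2+V)^{1/2}$, and we put $\mathcal K=H-m\ge0$. For several particles, $\mathcal K$ denotes the sum of these operators.

The interaction is $H_{\rm int}=-\frac12\chi(t)\int d^3x\,h_{ij}T_{ij}$, where $T_{ij}=\partial_i\varphi^\dagger\partial_j\varphi+\partial_j\varphi^\dagger\partial_i\varphi$ up to a multiple of $\delta_{ij}$. We keep its number-conserving part. This omits pair creation, which requires the bath or the switching to supply an energy $2m$. The real, smooth, compactly supported window $\chi$ selects the period of the experiment, and we define

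$$
T=\int\chi^2\,dt,\qquad \frac1{\tau^2}=\frac1T\int\dot\chi^2\,dt .\tag{3}
$$

For a window of fixed shape, $\tau$ is proportional to $T$.

The graviton field has the standard expansion

$$
h_{ij}=\sqrt{32\pi G}\sum_\epsilon\int\frac{d^3k}{(2\pi)^3\sqrt{2\omega}}\;\epsilon_{ij}\Big(a_{\mathbf k\epsilon}\,e^{-i\omega(t-\mathbf n\cdot\mathbf x)}+\text{h.c.}\Big),\tag{4}
$$

with $\mathbf k=\omega\mathbf n$ and two real TT polarizations normalized by $\epsilon_{ij}\epsilon_{ij}=1$. For each $\mathbf n$ and $\epsilon$, we introduce the interaction-picture operators

$$
S_\chi(u)=\int d^3x\,\big[\chi\,\epsilon_{ij}T_{ij}\big](u+\mathbf n\cdot\mathbf x,\mathbf x),\qquad
\hat S_\chi(\nu)=\int du\,e^{-i\nu u}S_\chi(u).\tag{5}
$$

Absorption of a graviton acts on the matter through $\hat S_\chi(\omega)$, and emission through $\hat S_\chi(-\omega)$.

Let $\xi$ be the initial state of the matter. It may be entangled with a reference system, which covers mixed states. Let $\rho$ be the final reduced state in the interaction picture. We measure decoherence by the loss of fidelity

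$$\mathcal D=1-\langle\xi|\rho|\xi\rangle .$$

At order $G$, the loss of purity is $1-\operatorname{tr}\rho^2=2\mathcal D$. Moreover, $\mathcal D$ bounds the probability of any outcome that is impossible without gravitons, such as a count at a dark port.

Only the first-order amplitude orthogonal to $\xi$ contributes to $\mathcal D$ at this order. Couplings quadratic in $h_{ij}$ therefore drop out. We write

$$
Q=1-|\xi\rangle\langle\xi|,\qquad \int d\mu=\sum_\epsilon\int\frac{d\Omega_{\mathbf n}}{4\pi}\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}.
$$

By (4), the transition probabilities carry the measure $8\pi G\,d^3k/[(2\pi)^32\omega]$. Absorption has the further weight $\bar n=(e^{\beta\omega}-1)^{-1}$, and emission has $\bar n+1$. Hence $\mathcal D=\mathcal D_{\rm th}+\mathcal D_{\rm vac}$, where

$$
\mathcal D_{\rm th}=\int d\mu\;N_\beta(\nu)\,\|Q\hat S_\chi(\nu)\xi\|^2,\qquad N_\beta(\nu)=\frac{4G|\nu|}{e^{\beta|\nu|}-1},\tag{6}
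$$

$$
\mathcal D_{\rm vac}=4G\int_{\nu<0}d\mu\;|\nu|\,\|Q\hat S_\chi(\nu)\xi\|^2 .\tag{7}
$$

### 2.2. Sum rule for gravitational radiation

In this section we prove that, for every window and every vector $\xi$,

$$
\int d\mu\;\big\|\mathcal K^{-1/2}\hat S_\chi(\nu)\xi\big\|^2\le\frac{16}{15}\,\langle\xi|\mathcal K|\xi\rangle\int\chi^2dt .\tag{8}
$$

It suffices to treat vectors of bounded energy, whose wave functions are smooth, since the inequality then extends by continuity. We begin with one particle.

*Energy flux.* To a vector $\eta$ we associate the wave function $\psi_\eta(t)=(2H)^{-1/2}e^{-i\mathcal Kt}\eta$, from which the rest-mass oscillation has been removed. Then

$$
\langle\eta|\epsilon_{ij}T_{ij}|\xi\rangle=2\epsilon_{ij}\,\partial_i\psi_\eta^*\,\partial_j\psi_\xi .\tag{9}
$$

Since $-\Delta+V=\mathcal K^2+2m\mathcal K$, the function $\psi=\psi_\eta$ solves

$$\ddot\psi-2im\dot\psi-\Delta\psi+V\psi=0 .$$

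When we multiply by $\dot\psi^*$ and take the real part, the term containing $m$ disappears. This gives $\dot\varrho+\nabla\cdot\mathbf j=0$, with

$$
\varrho=|\dot\psi|^2+|\nabla\psi|^2+V|\psi|^2,\qquad \mathbf j=-2\operatorname{Re}\dot\psi^*\nabla\psi .
$$

The conserved quantity is

$$
\int\varrho\,d^3x=\Big\langle\eta\Big|\frac{2\mathcal K^2+2m\mathcal K}{2H}\Big|\eta\Big\rangle=\langle\eta|\mathcal K|\eta\rangle .\tag{10}
$$

Its flux through a null plane is non-negative:

$$
\varrho-\mathbf n\cdot\mathbf j=|\nabla\psi+\mathbf n\dot\psi|^2+V|\psi|^2 .\tag{11}
$$

Let $F$ increase smoothly from $0$ to $1$. The conservation law gives

$$
\frac{d}{dt}\int F(t-\mathbf n\cdot\mathbf x)\,\varrho\,d^3x=\int F'(t-\mathbf n\cdot\mathbf x)\,(\varrho-\mathbf n\cdot\mathbf j)\,d^3x .
$$

By (10), the time integral of the left side is at most $\langle\eta|\mathcal K|\eta\rangle$. We let $F'$ concentrate at a point $u$ and apply Fatou's lemma. For the restriction $\Phi_u(\mathbf x)=\psi_\eta(u+\mathbf n\cdot\mathbf x,\mathbf x)$, equation (11) then yields

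$$
\int|\nabla\Phi_u|^2d^3x\le\|\mathcal K^{1/2}\eta\|^2 .\tag{12}
$$

*Sum over final states.* Put $f=\chi\psi_\xi$ and $X_u(\mathbf x)=f(u+\mathbf n\cdot\mathbf x,\mathbf x)$. Because $\epsilon_{ij}n_j=0$, equations (5) and (9) give

$$
\langle\eta|S_\chi(u)|\xi\rangle=2\int d^3x\;\epsilon_{ij}\,\partial_i\Phi_u^*\,\partial_jX_u .
$$

The Fourier transform of $\nabla\Phi_u$ is parallel to the wave vector $\mathbf q$. The Cauchy–Schwarz inequality and (12) therefore imply

$$
|\langle\eta|S_\chi(u)|\xi\rangle|\le\|\mathcal K^{1/2}\eta\|\,R(u),\qquad
R(u)^2=4\int\frac{d^3q}{(2\pi)^3}\,\frac{(\epsilon_{ij}q_iq_j)^2}{q^2}\,|\tilde X_u(\mathbf q)|^2 .\tag{13}
$$

The vectors $\mathcal K^{1/2}\eta$ are dense, since $-\Delta+V$ has no normalizable zero mode. Thus (13) states that $\|\mathcal K^{-1/2}S_\chi(u)\xi\|\le R(u)$.

The polarization sum is $\sum_\epsilon(\epsilon_{ij}q_iq_j)^2=q_\perp^4/2$, where $\perp$ denotes the part orthogonal to $\mathbf n$. A Fourier component $e^{-i\lambda t+i\mathbf p\cdot\mathbf x}$ of $f$ contributes to $X_u$ at $\mathbf q=\mathbf p-\lambda\mathbf n$. Plancherel's theorem now gives

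$$
\sum_\epsilon\int du\,R(u)^2=2\int\frac{d\lambda\,d^3p}{(2\pi)^4}\;\frac{p_\perp^4}{|\mathbf p-\lambda\mathbf n|^2}\,|\tilde f(\lambda,\mathbf p)|^2 .\tag{14}
$$

*Average over directions.* We denote this average by $\langle\cdot\rangle_{\mathbf n}$. For all real $\lambda$,

$$
\Big\langle\frac{p_\perp^4}{|\mathbf p-\lambda\mathbf n|^2}\Big\rangle_{\mathbf n}\le\frac8{15}\,p^2 .\tag{15}
$$

To see this, let $z$ be the cosine of the angle between $\mathbf n$ and $\mathbf p$. Put $\alpha=2p\lambda/(p^2+\lambda^2)$ and $r=\sqrt{1-\alpha^2}=|p^2-\lambda^2|/(p^2+\lambda^2)$. After symmetrizing in $z$, the left side of (15) is

$$
p^2\cdot\frac{p^2}{p^2+\lambda^2}\int_0^1\frac{(1-z^2)^2}{1-\alpha^2z^2}\,dz .
$$

The fraction in front of the integral is at most $(1+r)/2$. The integral is convex in $\alpha^2$, and equals $8/15$ at $\alpha^2=0$ and $2/3$ at $\alpha^2=1$. It is therefore at most $(10-2r^2)/15$. The product of these bounds is

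$$
\frac{(1+r)(5-r^2)}{15}=\frac{8-(1-r)^2(3+r)}{15}\le\frac8{15},
$$

which proves (15).

The average of (14) is consequently at most $\frac{16}{15}\int dt\,\chi^2\int d^3x\,|\nabla\psi_\xi|^2$. By (10), the spatial integral does not exceed $\langle\xi|\mathcal K|\xi\rangle$. Plancherel's theorem in $u$ gives (8) for one particle.

*Many particles.* Now $S_\chi=\sum_aS_{\chi,a}$ and $\mathcal K=\sum_a\mathcal K_a$. The argument above applies to particle $a$ if its wave function takes values in the Hilbert space of the other particles and of the reference system. Hence

$$
|\langle\eta|S_\chi(u)|\xi\rangle|\le\sum_a\|\mathcal K_a^{1/2}\eta\|\,R_a(u)\le\|\mathcal K^{1/2}\eta\|\Big(\sum_aR_a(u)^2\Big)^{1/2}.
$$

After summation over $\epsilon$, integration over $u$ and averaging over $\mathbf n$, each $R_a^2$ contributes at most $\frac{16}{15}\langle\xi|\mathcal K_a|\xi\rangle\int\chi^2dt$. Sectors of different particle number are not mixed, so their contributions add. This completes the proof of (8).

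### 2.3. Bound on the decoherence functional

It remains to remove the factor $\mathcal K^{-1/2}$. We write $K_j=\langle\xi|\mathcal K^j|\xi\rangle$, assume $K_3<\infty$, and set

$$
K_*=\sqrt{K_3/K_1}+1/\tau .
$$

The Heisenberg equation $[\mathcal K,T_{ij}]=-i\partial_tT_{ij}$ and an integration by parts in time give

$$
\mathcal K\hat S_\chi(\nu)\xi=\nu\hat S_\chi(\nu)\xi+Y,\qquad Y=\hat S_\chi(\nu)\mathcal K\xi+i\hat S_{\dot\chi}(\nu)\xi .\tag{16}
$$

Let $A=\|\mathcal K^{-1/2}\hat S_\chi\xi\|$ and $B=\|\mathcal K^{-1/2}Y\|$. We apply $\mathcal K^{-1/2}$ to (16) and take the scalar product with $\mathcal K^{-1/2}\hat S_\chi\xi$. This yields

$$
\|Q\hat S_\chi(\nu)\xi\|^2\le\|\hat S_\chi(\nu)\xi\|^2\le\nu A^2+AB .\tag{17}
$$

Next we use (8) for the three pairs $(\chi,\xi)$, $(\chi,\mathcal K\xi)$ and $(\dot\chi,\xi)$. With the triangle inequality, we obtain

$$
\int d\mu\,A^2\le\frac{16}{15}TK_1,\qquad \int d\mu\,B^2\le\frac{16}{15}TK_1K_*^2 .\tag{18}
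$$

For any weight with $0\le N(\nu)\le N_0$ and $|\nu|N(\nu)\le N_1$, equations (17) and (18) and the Cauchy–Schwarz inequality imply

$$
\int d\mu\,N(\nu)\,\|Q\hat S_\chi(\nu)\xi\|^2\le\frac{16}{15}\,TK_1\,(N_0K_*+N_1).\tag{19}
$$

Both $x$ and $x^2$ are at most $e^x-1$ for $x\ge0$. For the thermal weight we can thus take $N_0=4G/\beta$ and $N_1=4G/\beta^2$. In the vacuum term $\nu$ is negative, and we use $|\nu|(AB-|\nu|A^2)\le B^2/4$. We arrive at our main result: **for every potential $V\ge0$, every state with $K_3<\infty$, every window and every temperature,**

$$
\boxed{\;\mathcal D_{\rm th}\le\frac{64}{15}\,\frac{GT}{\beta}\,K_1\Big(K_*+\frac1\beta\Big),\qquad
\mathcal D_{\rm vac}\le\frac{16}{15}\,GT\,K_1K_*^2 .\;}\tag{20}
$$

If $\mathcal K\le K$ in the state $\xi$, then $K_1\le K$ and $K_*\le K+1/\tau$, and (1) follows.

The mass, the particle number, and the size and shape of the apparatus enter (20) only through the energy. In particular, resonances cannot make the loss grow faster than linearly in $T$. At fixed energy per particle, entanglement cannot make it grow faster than the square of the particle number.

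### 2.4. Optimality of the constant

Consider one free particle with a spherically symmetric, normalized momentum wave function $\xi(\mathbf p)$. The expectation values of $\hat S_\chi(\nu)$ for the two polarizations form a TT tensor that is invariant under rotations about $\mathbf n$. Such a tensor vanishes, so $Q$ can be omitted in (6).

The operator $\hat S_\chi(\nu)$ shifts the momentum from $\mathbf p$ to $\mathbf p+\nu\mathbf n$. If $E$ and $E'$ are the corresponding energies, (9) gives

$$
\mathcal D_{\rm th}=\int d^3p\,|\xi(\mathbf p)|^2\int\frac{d\nu}{2\pi}\,N_\beta(\nu)\,\Big\langle\frac{p_\perp^4}{2EE'}\,|\tilde\chi(E'-E-\nu)|^2\Big\rangle_{\mathbf n}.\tag{21}
$$

We take $\chi(t)=\chi_1(t/T)$ with $\int\chi_1^2=1$, and substitute $\nu=y/T$. As $T\to\infty$, we have $T(E'-E-\nu)\to-y(1-\mathbf n\cdot\mathbf v)$, where $\mathbf v=\mathbf p/E$. Fatou's lemma and $\int|\tilde\chi_1|^2=2\pi$ then yield

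$$
\liminf_{T\to\infty}\frac{\mathcal D_{\rm th}}T\ge\frac{4G}\beta\int d^3p\,|\xi|^2\Big\langle\frac{p_\perp^4}{2E^2(1-\mathbf n\cdot\mathbf v)}\Big\rangle_{\mathbf n}\ge\frac{16G}{15\beta}\int d^3p\,|\xi|^2\,\frac{p^4}{E^2}.\tag{22}
$$

In the last step we symmetrized under $\mathbf n\to-\mathbf n$ and used $\langle p_\perp^4\rangle_{\mathbf n}=8p^4/15$. The rate is nonzero because the Bose distribution is singular at zero frequency, a mechanism noted for the self-energy in [14].

Now let the state concentrate at $E=m+K$. Then $p^2/E=K(K+2m)/(K+m)$, which lies between $K$ and $2K$ and tends to $2K$ as $K/m\to0$. For $1/\beta\ll K\ll m$, the lower bound (22) and the upper bound from (20) both approach

$$
\frac{\mathcal D_{\rm th}}{T}=\frac{64}{15}\,\frac{GK^2}\beta .\tag{23}
$$

The thermal constant in (20) is therefore optimal. For $\beta K\gg1$, the same example comes asymptotically within a factor of four of the bound at every value of $K/m$.

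### 2.5. Interference experiment

For comparison, we evaluate the interferometer of [1] at arbitrary speed. Its electromagnetic counterpart was studied in [15]. One prescribed path has velocity $\mathbf v_+$ for a time $T/2$ and then $\mathbf v_-$ for a time $T/2$, where

$$\mathbf v_\pm=v\big(\pm\sin\tfrac\theta2,\ \cos\tfrac\theta2,\ 0\big).$$

On the other path the order is reversed. The difference of the two sources is localized in time, so no window is needed.

For classical sources, the thermal bath multiplies the off-diagonal element by $e^{-D}$, with $D=\frac12\int d\mu\,N_\beta|\Delta\hat S|^2$. For an equal superposition, (6) gives $\mathcal D_{\rm th}=D/2$. We define

$$
a_\pm=1-\mathbf n\cdot\mathbf v_\pm,\qquad u_\pm=\frac{a_\pm T}2,\qquad
J=\frac m{\sqrt{1-v^2}}\Big(\frac{\mathbf v_+\mathbf v_+}{a_+}-\frac{\mathbf v_-\mathbf v_-}{a_-}\Big)^{\rm TT}.
$$

The difference $\Delta S(u)$ is a step function. In units of $\epsilon_{ij}J_{ij}$, it jumps by $+1,-1,-1,+1$ at $u=0,\ u_+,\ u_-,\ u_++u_-$. The frequency integral follows from the standard formula

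$$
\int_0^\infty\frac{2(1-\cos\omega u)}{\omega\,(e^{\beta\omega}-1)}\,d\omega=\ln\frac{\sinh(\pi u/\beta)}{\pi u/\beta}\equiv L(u).
$$

For all speeds and temperatures, we obtain

$$
D=\frac{2G}\pi\Big\langle J_{ij}J_{ij}\,\big[2L(u_+)+2L(u_-)-L(u_++u_-)-L(u_+-u_-)\big]\Big\rangle_{\mathbf n}.\tag{24}
$$

As $T/\beta\to\infty$, the rate $D/T$ tends to $(2G/\beta)\langle\min(a_+,a_-)J_{ij}J_{ij}\rangle_{\mathbf n}$. For small $v$,

$$J_{ij}J_{ij}=2m^2v^4\sin^2\theta\,(1-n_x^2)(1-n_y^2)+O(v^5),$$

and the term of order $v^5$ is odd in $\mathbf n$. The even part of $\min(a_+,a_-)$ is $1-v|n_x|\sin(\theta/2)$. The average of $2(1-n_x^2)(1-n_y^2)$ is $4/5$, and with a further factor $|n_x|$ it is $1/3$. Hence

$$
\frac DT\to\frac{8Gm^2v^4}{5\beta}\sin^2\theta\,\Big(1-\frac5{12}\,v\sin\frac\theta2\Big)+O(v^6).\tag{25}
$$

The leading term has the form found in [1]. Its coefficient is twice as large, because the noise kernel used there is half of the one that follows from (4). The term of order $v^5$, which is absent in [1], comes from retardation between the two mirrors.

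With $\theta=\pi/2$ and $K=mv^2/2$, equation (25) gives $\mathcal D_{\rm th}/T=16GK^2/5\beta$ at leading order. The right-angled interferometer thus reaches three quarters of the maximum (23).

## 3. Tensor noise

Reference [1] also asks whether a tensor noise can produce the Diósi–Penrose rate. Our method applies to stationary, isotropic, unpolarized TT noise, whether or not it obeys the Einstein equations. Let the noise have mean zero and covariance

$$
\overline{h_{ij}(x)h_{kl}(x')}=4\int\sigma(d\zeta)\int d\mu\;N(\nu,\zeta)\,\epsilon_{ij}\epsilon_{kl}\;e^{-i\nu[t-t'-\zeta\mathbf n\cdot(\mathbf x-\mathbf x')]} .\tag{26}
$$

Here $\zeta\ge0$ is the inverse phase velocity and $\sigma$ is a probability measure. The spectrum is even in $\nu$ and satisfies $0\le N\le N_0$ and $|\nu|N\le N_1$. Thermal gravitons correspond to $\zeta=1$ and $N=N_\beta$. To second order in the noise, $\mathcal D$ is the $\sigma$-average of (6), with weight $N$ and with the planes $t=u+\zeta\mathbf n\cdot\mathbf x$ in (5).

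Suppose first that $\sigma$ is supported in $\zeta\le1$, so that no wave vector is spacelike. The flux (11) becomes

$$
\varrho-\zeta\mathbf n\cdot\mathbf j=|\nabla\psi+\zeta\mathbf n\dot\psi|^2+(1-\zeta^2)|\dot\psi|^2+V|\psi|^2 ,
$$

so (12) still holds. In the denominator of (14), $\lambda$ is replaced by $\zeta\lambda$, which does not affect (15). The other steps are unchanged, and (19) gives

$$
\mathcal D\le\frac{16}{15}\,TK_1\,(N_0K_*+N_1).\tag{27}
$$

Suppose instead that $N$ is continuous and positive at $\nu=0$ on a set of values $\zeta>1$ of positive measure. For the free particle of section 2.4, the argument leading to (22) gives

$$
\liminf_{T\to\infty}\frac{\mathcal D}T\ge\int\sigma(d\zeta)\,N(0,\zeta)\int d^3p\,|\xi|^2\Big\langle\frac{p_\perp^4}{2E^2\,|1-\zeta\mathbf n\cdot\mathbf v|}\Big\rangle_{\mathbf n}.\tag{28}
$$

We choose the speed so that $\zeta v>1$ on a subset of positive measure. The angular average then diverges on the Cherenkov cone $\zeta\mathbf n\cdot\mathbf v=1$, and $\mathcal D/T\to\infty$. Consequently, among the noises (26) that are continuous and positive at zero frequency, a bound linear in $T$ holds for all states of bounded energy if and only if the spectrum has no spacelike part.

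Finally, take a free body at rest in a superposition of two Gaussian wave packets of fixed width and separation. Both $K_1$ and $\sqrt{K_3/K_1}$ are $O(1/m)$. For a given noise and window, (27) then implies $\mathcal D=O(1/m)$. The Diósi–Penrose exponent at fixed geometry grows as $m^2$. No noise covered by (27) can therefore reproduce it. This is consistent with [1], where the noise is not transverse-traceless and has spacelike components.

## 4. Conclusion

We derived a sum rule for graviton emission and absorption that includes all multipoles and holds in every static non-negative potential. It bounds the thermal and vacuum decoherence of arbitrary many-particle states at finite times. For long experiments with $K\gg k_B\Theta$, the largest thermal rate of fidelity loss is

$$
\frac{64}{15}\,\frac{k_B\Theta}{\hbar}\Big(\frac K{E_P}\Big)^2,\qquad E_P=\sqrt{\hbar c^5/G},
$$

and a slow spherical wave attains it asymptotically. At $\Theta=1$ K, a rate of $1\ \mathrm s^{-1}$ requires $K\gtrsim2.6$ kJ, whatever the geometry and the state. A bound of the same form holds for TT noise without spacelike components.

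These results concern the leading order in $G$, non-interacting scalar particles, and an apparatus that carries no TT stress. Stresses in a rigid frame or between interacting particles would be additional sources. We do not claim that the vacuum constant in (20) is optimal.
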